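\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\mathd}{\mathrm{d}}
\newcommand{\mathe}{\mathrm{e}}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\IND}{\mathbb{I}}
\newcommand{\RV}{\textsc{rv}}
\newcommand{\Np}{\mathbb{N}_+}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bR}{\mathsf{R}}
\newcommand{\RED}{\overline{R}}

\begin{document}
\title{Pattern Censoring by Counting: a Short Proof of (almost) Adaptivity on Countable Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code is adaptive over a collection of source classes if it nearly attains the minimax redundancy of each class without being told which one contains the source. Ben-Hamou, Boucheron and Gassiat proved that their Pattern Censoring code is adaptive, within a $\log\log n$ factor, over regularly varying envelope classes with index in $[0,1)$. We give a short, self-contained proof of this theorem. The upper bound compares the coding probability of the whole message with a multinomial coefficient. The lower bound needs only the variance of an empirical frequency, and treats all indices at once. Regular variation is used only through its definition. The argument also gives the exact order of the maximal redundancy of the code.
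\end{abstract}

\section{Introduction}

A lossless code for messages $x_{1:n}$ over the alphabet $\Np=\{1,2,\dots\}$ can be described by a \emph{coding distribution} $Q_n$ on $\Np^n$, of total mass at most $1$, the ideal codeword length being $-\log Q_n(x_{1:n})$ \cite{CT}. We write $\log$ for the binary logarithm and $\ln$ for the natural one. If the symbols are drawn independently from $P=(p_j)_{j\geq1}$, the \emph{redundancy} of $Q_n$ is
\[
D(P^n,Q_n)=\EXP\log\frac{P^n(X_{1:n})}{Q_n(X_{1:n})}\geq 0\,.
\]
For a class $\cC$ of such sources, the \emph{maximal} and \emph{minimax} redundancies are
\[
\RED(Q_n,\cC^n)=\sup_{P\in\cC}D(P^n,Q_n)\,,\qquad \RED(\cC^n)=\inf_{Q_n}\RED(Q_n,\cC^n)\,.
\]
Normalizing $Q_n$ can only decrease its redundancy, so the infimum may be restricted to probability distributions. A sequence $(Q_n)_n$ is \emph{adaptive within a factor} $\gamma_n$ over a collection of classes if $\RED(Q_n,\cC^n)=O_{\cC}(\gamma_n)\,\RED(\cC^n)$ for each class $\cC$ of the collection.

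On an infinite alphabet, the class of all memoryless sources admits no universal code \cite{Kie}. One response is to compress only the pattern of repetitions in the message \cite{OSZ}. Another is to restrict the sources by an envelope \cite{BGG}.

\begin{dfn}[\textsc{envelope classes}]
An \emph{envelope} is a non-increasing function $f:\Np\to(0,1]$ such that $1<\sum_j f(j)<\infty$. The class $\cC(f)$ consists of the sources satisfying $p_j\leq f(j)$ for all $j$.
\end{dfn}

Adaptive codes for envelope classes were studied in \cite{BGG,BoBG,BGO}. Ben-Hamou, Boucheron and Gassiat \cite{BBG} then combined patterns and envelopes in the Pattern Censoring (\textsc{pc}) code. Their main theorem states that this code is adaptive within a $\log\log n$ factor over all regularly varying envelope classes with index less than $1$. The theorem has two halves, and we simplify both:
\begin{enumerate}[i)]
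\item we bound the minimax redundancy from below by one entropy computation, at fixed message length and for an arbitrary envelope;
\item we bound the redundancy of the \textsc{pc} code from above by multiplying out its predictive probabilities before taking expectations. After that, only the means of the symbol counts are needed.
\end{enumerate}
The proof relies on no outside result beyond Jensen's inequality and textbook properties of entropy.

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:main} states the theorem and relates the argument to earlier work. Section~\ref{sec:minimax} presents the lower bound. The code is recalled in Section~\ref{sec:code}, and the theorem is derived from two propositions in Section~\ref{sec:analysis}. The propositions are proved in Section~\ref{sec:proofs}.

\section{Background and notation}\label{sec:notation}

We set $\log^+x=\log\max(1,x)$. The notation $a_n\asymp b_n$ means that $a_n=O(b_n)$ and $b_n=O(a_n)$.

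\subsection{Occupancy counts}

Let $N_i^j$ be the number of occurrences of $j$ among the first $i$ symbols of the message, and let $K_i=|\{j:N_i^j\geq1\}|$, with $K_0=0$. Under the source $P$,
\begin{equation}\label{eq:moments}
\EXP N_i^j=ip_j\,,\qquad\text{and hence}\qquad \PROB(N_i^j\geq1)\leq\min(1,ip_j)\,.
\end{equation}

\subsection{Counting functions and regular variation}

The theorem of \cite{BBG} is phrased in terms of Karlin's counting function \cite{Kar}. Let $\ell_f$ be the least integer such that $\sum_{j\geq\ell_f}f(j)\leq1$. Define a probability vector $(f_j)_j$ by setting $f_j=f(j)$ for $j\geq\ell_f$ and placing the remaining mass on $\ell_f-1$. Then put
\[
\vec\nu_f(x)=|\{j:f_j\geq x\}|\,,\qquad \bR_f(n)=\log(\mathe)\int_1^n\frac{\vec\nu_f(1/t)}{2t}\,\mathd t\,.
\]
It is easier to work with $f$ itself. For $t>0$, let
\begin{equation}\label{eq:Vr}
V(t)=|\{j:f(j)\geq1/t\}|\,,\qquad
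r(t)=\frac12\sum_{j\geq1}\log^+\big(tf(j)\big)=\log(\mathe)\int_0^t\frac{V(s)}{2s}\,\mathd s\,,
\end{equation}
where the last identity is obtained by integrating term by term. Since $f$ is non-increasing, $f(j)\geq1/t$ if and only if $j\leq V(t)$. Clearly $V(t)\leq t\sum_jf(j)$. Since $f$ is positive, $V(t)\to\infty$, so that $\log n=o(r(n))$. Finally, $|V(t)-\vec\nu_f(1/t)|\leq\ell_f$, whence
\begin{equation}\label{eq:equiv}
V(t)\sim\vec\nu_f(1/t)\,,\qquad r(n)\sim\bR_f(n)\,.
\end{equation}

\begin{dfn}[\textsc{regularly varying envelopes}]
We write $g\in\RV_\alpha$ if $g(ct)/g(t)\to c^\alpha$ as $t\to\infty$, for every $c>0$. The class $\cC(f)$ is \emph{regularly varying with index $\alpha$} if $\vec\nu_f(1/\cdot)\in\RV_\alpha$ or equivalently, by \eqref{eq:equiv}, if $V\in\RV_\alpha$.
\end{dfn}

\section{Main results}\label{sec:main}

The following statement is Theorem 6 of \cite{BBG}. There the two constants are allowed to depend on $f$. Here they depend only on $\alpha$.

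\begin{thm}[\cite{BBG}]\label{thm:main}
Let $(Q_n)_n$ be the coding distributions of the \textsc{pc} code. For each $\alpha\in[0,1)$ there is a constant $b_\alpha>0$ such that, whenever the envelope $f$ satisfies $\vec\nu_f(1/\cdot)\in\RV_\alpha$,
\[
(\pi\mathe)^{-\alpha}+o_f(1)\;\leq\;\frac{\RED(\cC(f)^n)}{\bR_f(n)}\;\leq\;\frac{\RED(Q_n,\cC(f)^n)}{\bR_f(n)}\;\leq\;\big(b_\alpha+o_f(1)\big)\log\log n\,.
\]
Consequently, the \textsc{pc} code is adaptive within a $\log\log n$ factor over the collection of all these classes.
\end{thm}

The only earlier proof that we know is the original one. Its upper bound estimates the expected redundancy of each symbol in turn. The random quantities $N_i^j$ and $K_i$ then appear in denominators, which calls for inverse binomial moments, negative association and a variance bound on $K_i$. The resulting sums are evaluated with Karlin's occupancy asymptotics and the theorems of Karamata and Potter--Drees. Its lower bound has two cases. For $\alpha=0$, it adapts the Poissonization method of Acharya, Jafarpour, Orlitsky and Suresh \cite{AJOS}. For positive indices, it invokes a separate theorem from \cite{BGO}. None of these results is used below.

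Several ideas below are borrowed. From \cite{BBG} we keep the observation that the escape probabilities offset most of the cost of the dictionary, and the splitting of the alphabet near $\vec\nu_f(1/n)$. The closest precedent for our upper bound is the work of Hutter \cite{Hut}. For a different escape estimator, he writes the probability of the message as a product, estimates it with Gamma function inequalities, and finds the same compensation. Bounding $P^n$ by an inverse multinomial coefficient is a basic step of the method of types \cite{CK}. The doubling argument in Section~\ref{sec:analysis} is an elementary form of Potter's bound \cite{BGT}.

For the lower bound, we control a mutual information by the quadratic error of an estimator. This is a classical device in universal coding \cite{DMPW}. It was recently used, also with a uniform prior, for logistic prediction \cite{Agg}. A uniform prior is applied to a single Poisson mean in \cite{BBG}, and the first few symbols of the alphabet are set aside as in \cite{AJOS,BBG}.

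The shorter argument loses only constant factors, as the next proposition shows. This complement is not needed for Theorem~\ref{thm:main}.

\begin{prop}\label{prop:exact}
Under the assumptions of Theorem~\ref{thm:main},
\[
\RED(Q_n,\cC(f)^n)\asymp\bR_f(n)+\vec\nu_f(1/n)\log\log\vec\nu_f(1/n)\,.
\]
\end{prop}

For a power-law envelope, both $\bR_f(n)$ and $\vec\nu_f(1/n)$ are of order $n^\alpha$, so the factor $\log\log n$ cannot be removed from Theorem~\ref{thm:main}. For a geometric envelope, they are of order $(\log n)^2$ and $\log n$ respectively, so the \textsc{pc} code is minimax up to a constant factor.

\section{Minimax redundancy of envelope classes}\label{sec:minimax}

For each envelope $f$, fix an integer $J$ large enough that
\[
\sum_{j>J}f(j)\leq1\leq\sum_{j\leq J}f(j)\,.
\]
Any choice of numbers $p_j\in[0,f(j)]$, $j>J$, can then be \emph{completed} into a source of $\cC(f)$ by sharing the remaining mass among $1,\dots,J$ in proportion to $f$. Thus $p_j$ ranges freely over an interval of length $f(j)$, while the message reveals it with precision about $\sqrt{f(j)/n}$. The logarithm of the ratio of these two lengths is what symbol $j$ contributes to the next bound.

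\begin{prop}\label{prop:lower}
For every envelope $f$ and every $n\geq1$,
\[
\RED(\cC(f)^n)\geq r\Big(\frac{n}{\pi\mathe}\Big)-\frac J2\log n\,.
\]
\end{prop}

\section{The Pattern Censoring code}\label{sec:code}

The encoder of \cite{BBG} keeps a dictionary of the symbols read so far. It replaces a known symbol by its rank in the dictionary and a new symbol by an escape. It compresses the resulting sequence with the Krichevsky--Trofimov rule on the current alphabet. After each escape, it spells out the new symbol $j$ with an Elias code \cite{Eli}, at a cost of $\log(1/w_j)$ bits, where
\[
w_j=\frac{1}{2j(1+\log j)^2}\,.
\]
The coding distribution analyzed in \cite[Section VI]{BBG} is therefore $Q_n(x_{1:n})=\prod_{i=0}^{n-1}Q(x_{i+1}\mid x_{1:i})$, with
\begin{equation}\label{eq:code}
Q(j\mid x_{1:i})=\frac{1}{i+\frac{K_i+1}{2}}\times
\begin{cases}
N_i^j-\frac12&\text{if }N_i^j\geq1\,,\\[2pt]
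\big(K_i+\frac12\big)\,w_j&\text{if }N_i^j=0\,.
\end{cases}
\end{equation}
Summing over the blocks $2^k\leq j<2^{k+1}$ gives $\sum_jw_j\leq\pi^2/12<5/6$. In particular, $Q_n$ has total mass at most $1$.

\section{Redundancy of the Pattern Censoring code}\label{sec:analysis}

All that we need to know about the code is the following distribution-free bound. It is a sum of one term per symbol, and each term is non-decreasing in $p_j$, so the envelope can be substituted directly.

\begin{prop}\label{prop:upper}
For every source $P$, every $n\geq1$ and every $m>0$,
\begin{equation}\label{eq:upper}
D(P^n,Q_n)\leq3m+\sum_{j\geq1}\Big(3\log(1+np_j)+\min(1,np_j)\log^+\frac{1}{mw_j}\Big)\,.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:equiv}, we may replace $\bR_f(n)$ by $r(n)$. The middle inequality holds by definition.

\emph{Lower bound.} Let $c=\pi\mathe$. As $V(s/c)\sim c^{-\alpha}V(s)$ and $r(n)\to\infty$,
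\[
r(n/c)=\log(\mathe)\int_0^n\frac{V(s/c)}{2s}\,\mathd s\sim c^{-\alpha}r(n)\,.
\]
The first inequality now follows from Proposition~\ref{prop:lower} and $\log n=o(r(n))$.

\emph{Upper bound.} Fix $\varepsilon>0$, depending only on $\alpha$, such that $\beta:=1/(1+2\varepsilon)>\alpha$. Let $n$ be large enough that $V(n)\geq1$ and
\begin{equation}\label{eq:doubling}
V(2t)\leq2^\beta V(t)\qquad\text{for all }t\geq n/2\,.
\end{equation}
Set $m=2V(n)$. For $t\geq n$, applying \eqref{eq:doubling} $\lceil\log(t/n)\rceil$ times gives $V(t)\leq m(t/n)^\beta$. If $j>m$, then $1/f(j)>n$, so $j\leq V(1/f(j))\leq m(nf(j))^{-\beta}$. In other words,
\begin{equation}\label{eq:tail}
nf(j)\leq(m/j)^{1+2\varepsilon}\qquad\text{for all }j>m\,.
\end{equation}
Let $P\in\cC(f)$, put $\lambda=\log\frac{1}{mw_m}=1+2\log(1+\log m)$, and split the sum in \eqref{eq:upper} at $m$.

For $j\leq m$ we have $w_j\geq w_m$ and $\log(1+np_j)\leq1+\log^+(nf(j))$. These terms add up to at most $6r(n)+(3+\lambda)m$.

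For $j>m$, write $u=j/m$. Since $\log m\geq1$, we have $w_m/w_j\leq u(1+\frac12\log u)^2\leq u^3$. Using $3\log\mathe\leq5$, then \eqref{eq:tail} and $\ln u\leq u^\varepsilon/\varepsilon$, we bound the $j$th term by
\[
nf(j)\,(5+\lambda+5\ln u)\leq\Big(5+\lambda+\frac5\varepsilon\Big)\Big(\frac mj\Big)^{1+\varepsilon}.
\]
Moreover $\sum_{j>m}(m/j)^{1+\varepsilon}\leq m/\varepsilon$, by comparison with an integral.

Since $m=2V(n)\to\infty$ and $\lambda\sim2\log\log V(n)$, we obtain a constant $c_\alpha$ such that, for all large $n$,
\begin{equation}\label{eq:final}
\RED(Q_n,\cC(f)^n)\leq6r(n)+c_\alpha V(n)\log\log V(n)\,.
\end{equation}
Each $j\leq V(n/2)$ contributes at least $1/2$ to $r(n)$ in \eqref{eq:Vr}, so $V(n)\leq2V(n/2)\leq4r(n)$ by \eqref{eq:doubling}. As $V(n)=O(n)$, the last inequality of the theorem holds with $b_\alpha=4c_\alpha$.
\end{proof}

\begin{rem*}
The bit stream described in \cite{BBG} also spends $O(\log n)$ bits on a termination signal and $O(1)$ bits on rounding at each escape. The first cost is $o(r(n))$. The second amounts to multiplying all the $w_j$ by a constant, which adds a constant to $\lambda$, because the proof of Proposition~\ref{prop:upper} works for any positive weights. Theorem~\ref{thm:main} therefore also holds for the actual codeword lengths.
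\end{rem*}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:lower}}

Let $A$ be the finite set $\{j>J:nf(j)\geq\pi\mathe\}$. Draw $\theta=(\theta_j)_{j\in A}$ with independent coordinates, $\theta_j$ being uniform on $[0,f(j)]$. Set $p_j=\theta_j$ for $j\in A$ and $p_j=0$ for the other $j>J$, and complete these values into $P_\theta\in\cC(f)$. Given $\theta$, draw $X=X_{1:n}$ from $P_\theta^n$. Then $N_n^j$ is conditionally binomial, so for $j\in A$ the error $Z_j=\theta_j-N_n^j/n$ satisfies
\[
\EXP Z_j^2=\frac{\EXP[\theta_j(1-\theta_j)]}{n}\leq\frac{f(j)}{2n}\,.
\]
Differential entropy $h$ is subadditive, is invariant under translation, does not increase under conditioning, and satisfies $h(Z)\leq\frac12\log(2\pi\mathe\,\EXP Z^2)$ \cite{CT}. Hence
\[
h(\theta\mid X)\leq\sum_{j\in A}h(Z_j\mid X)\leq\sum_{j\in A}h(Z_j)\leq\frac12\sum_{j\in A}\log\frac{\pi\mathe f(j)}{n}\,,
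\]
whereas $h(\theta)=\sum_{j\in A}\log f(j)$. Let $M$ be the law of $X$, which has finite support, and let $I$ denote mutual information. Every coding distribution $Q$ on $\Np^n$ satisfies
\[
\RED(Q,\cC(f)^n)\geq\EXP D(P_\theta^n,Q)=I(\theta;X)+D(M,Q)\geq h(\theta)-h(\theta\mid X)\geq\frac12\sum_{j\in A}\log\frac{nf(j)}{\pi\mathe}\,.
\]
(If $A$ is empty, this only says that redundancy is non-negative.) The right-hand side is the sum defining $r(n/(\pi\mathe))$ without its first $J$ terms, each of which is at most $\frac12\log n$. \qed

\subsection{Proof of Proposition~\ref{prop:upper}}

Fix a message $x_{1:n}$. Let $S$ be the set of its symbols, and write $K=K_n=|S|$ and $N_j=N_n^j$. In \eqref{eq:code}, the $k$th escape brings a factor $k-\frac12$ to the numerator. The $k$th occurrence of a given symbol, for $k\geq2$, brings a factor $k-\frac32$. Therefore
\begin{equation}\label{eq:product}
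Q_n(x_{1:n})=\frac{\prod_{k=1}^{K}\big(k-\frac12\big)\;\prod_{j\in S}\Big(w_j\prod_{k=2}^{N_j}\big(k-\frac32\big)\Big)}{\prod_{i=1}^n\big(i+\frac{K_{i-1}-1}{2}\big)}\,.
\end{equation}
We compare each product with a factorial:
\begin{align*}
\prod_{k=1}^{K}\Big(k-\frac12\Big)&\geq\frac{K!}{2^K}\geq\mathe^{-2m}m^K
&&\text{since }\ \mathe^{2m}\geq\frac{(2m)^K}{K!}\,,\\
\prod_{k=2}^{N_j}\Big(k-\frac32\Big)&\geq\prod_{k=2}^{N_j}\frac{(k-1)^2}{k}=\frac{N_j!}{N_j^2}
&&\text{since }\ \frac{(k-1)^2}{k}=k-2+\frac1k\,,\\
\prod_{i=1}^n\Big(i+\frac{K_{i-1}-1}{2}\Big)&\leq n!\,\exp\Big(\sum_{i=1}^n\frac{K_i}{2i}\Big)
&&\text{since }\ 1+x\leq\mathe^x\,.
\end{align*}
The $n!/\prod_{j\in S}N_j!$ rearrangements of the message are equally likely under $P^n$, so $P^n(x_{1:n})\leq\prod_{j\in S}N_j!/n!$. In the ratio, all the factorials cancel:
\begin{equation}\label{eq:pointwise}
\ln\frac{P^n(x_{1:n})}{Q_n(x_{1:n})}\leq2m+\sum_{i=1}^n\frac{K_i}{2i}+2\sum_{j\in S}\ln N_j+\sum_{j\in S}\ln\frac{1}{mw_j}\,.
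\end{equation}

It remains to take expectations, using \eqref{eq:moments}. As $\min(1,x)\leq2x/(1+x)$,
\[
\sum_{i=1}^n\frac{\EXP K_i}{2i}\leq\sum_{j\geq1}\sum_{i=1}^n\frac{p_j}{1+ip_j}\leq\sum_{j\geq1}\int_0^n\frac{p_j\,\mathd t}{1+tp_j}=\sum_{j\geq1}\ln(1+np_j)\,.
\]
By Jensen's inequality,
\[
\EXP\sum_{j\in S}\ln N_j\leq\sum_{j\geq1}\EXP\ln(1+N_j)\leq\sum_{j\geq1}\ln(1+np_j)\,.
\]
In the last sum of \eqref{eq:pointwise}, replace each term by its positive part and use $\PROB(j\in S)\leq\min(1,np_j)$. Multiplying by $\log\mathe$, and noting that $2\log\mathe\leq3$, gives \eqref{eq:upper}. \qed

\subsection{Proof of Proposition~\ref{prop:exact}}

In view of \eqref{eq:equiv}, \eqref{eq:final} and the lower bound in Theorem~\ref{thm:main}, it suffices to find a source in $\cC(f)$ whose redundancy is at least of order $v\log\log v$, where $v=V(n)$. Complete the values $p_j=f(j)$, $j>J$, into $P\in\cC(f)$.

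Define $Q_n'$ by \eqref{eq:code} with the larger weights $w_j'=w_j+\IND_{j\leq v}/(6v)$. Their sum is at most $1$, so $D(P^n,Q_n')\geq0$, and \eqref{eq:product} gives
\[
D(P^n,Q_n)\geq\EXP\log\frac{Q_n'(X_{1:n})}{Q_n(X_{1:n})}=\sum_{j\leq v}\PROB(N_n^j\geq1)\log\frac{w_j'}{w_j}\,.
\]
All the terms are non-negative. Let $n$ be large, so that $v\geq2J$, and let $v/2<j\leq v$. Then $p_j\geq1/n$, so $\PROB(N_n^j\geq1)\geq1-1/\mathe$. Also $w_j'/w_j\geq(\log v)^2/6$. There are at least $v/2$ such symbols, whence
\[
D(P^n,Q_n)\geq\big(1-1/\mathe+o(1)\big)\,v\log\log v\,.
\]
This proves the proposition. \qed

\end{document}
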